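\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LG}{\mathbf{LG}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\linf}[1]{{}^{\infty}{#1}}
\newcommand{\ee}{\mathsf e}
\newcommand{\cc}{\mathsf c}
\newcommand{\oo}{\mathsf o}
\newcommand{\pp}{\mathsf p}
\newcommand{\rr}{\mathsf r}

\title{\bf Reduced paths and the $\kappa$-word problem\\ for local groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa, Nogueira and Teixeira proved that the $\kappa$-word problem for the pseudovariety $\LG$ of finite local groups is decidable, and found a basis $\Sigma$ for its $\kappa$-identities. We give a short, self-contained proof of both results. Using $\Sigma$, every $\kappa$-term that is not a word is brought to a canonical form made of two words and a reduced path in a graph whose vertices are the Lyndon words. Distinct canonical forms are then separated by finite automata with a sliding window. The argument also yields a polynomial time algorithm, and shows that finite local $p$-groups satisfy the same $\kappa$-identities as $\LG$.

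\medskip
\noindent\textbf{Keywords.} Local group, pseudovariety, word problem, $\kappa$-term, canonical form, free groupoid.
\end{abstract}

\section{Introduction}

A finite semigroup $S$ is a \emph{local group} if $eSe$ is a group whenever $e\in S$ is idempotent. These semigroups form a pseudovariety $\LG$. It is one of the basic examples of a semidirect product $\mathbf V*\mathbf D$, where $\mathbf D$ is the pseudovariety of definite semigroups: one takes for $\mathbf V$ the class of finite groups~\cite{Straubing,Tilson}.

Word problems enter the study of semidirect products through the notion of tameness, due to Almeida and Steinberg~\cite{AS}. The signature most often used there is $\kappa$, whose operations are the product and the $(\omega-1)$-power. The \emph{$\kappa$-word problem} for a pseudovariety asks whether two given $\kappa$-terms agree on all its members. Solutions are known, among other cases, for aperiodic semigroups~\cite{McCammond}, for all finite semigroups~\cite{Costa} and for $\mathbf{DAb}$~\cite{AKW}.

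The case of $\LG$ was settled by Costa, Nogueira and Teixeira, first for terms without nested powers~\cite{CNT1} and then in general~\cite{CNT2}. The main results of~\cite{CNT2} are that the problem is decidable and that an explicit set $\Sigma$ is a basis of identities. Their proof lowers the nesting depth of a term to two, applies part of the algorithm of~\cite{Costa}, and continues with several kinds of eliminations, agglutinations, shifts and shortenings. The resulting term is encoded by a reduced word of a free group, its \emph{root}. The test semigroups of~\cite{CNT1} show that the root is an invariant, and a long analysis of the possible cancellations shows that it determines the term.

In this paper we prove the same results by running the encoding in the opposite direction. We define a graph $\Gamma$ in which every path, with edges traversed in either direction, can be read as a term. Cancelling an edge against its inverse is a consequence of $\Sigma$, and products and powers of terms become products and powers of paths. One structural induction therefore produces a canonical form for terms of any depth, and there is no cancellation pattern to analyse. To separate two reduced paths, we observe that each edge is a bi-infinite word which can be recognized from a single finite factor. An automaton that watches for these factors can give the edges arbitrary values in a finite group. Apart from elementary facts on primitive words, the only result we quote is that free groups are residually finite.

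Several ingredients come from earlier work. The edges of $\Gamma$ are the base and crucial variables of~\cite{CNT1,CNT2}, normalized as in~\cite{McCammond,Costa}, and our reduced path is a variant of the root. Treating idempotents as the objects of a category is Tilson's point of view~\cite{Tilson}; groupoids of paths in graphs of words have been used to describe subgroups of free profinite semigroups in~\cite{AC}. Sliding windows are the standard tool for $\mathbf V*\mathbf D$ (see~\cite{Straubing} and~\cite[Section~10.6]{Almeida}), and the idea of prescribing group values on well-chosen factors is taken from~\cite{CNT1}. Our canonical forms, like those of~\cite{CNT2}, are unique, computable by means of $\Sigma$ and of depth at most two. They are different terms, however, and the particular rewriting procedure of~\cite{CNT2} is neither used nor studied here.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:paths} introduces $\Gamma$, and Section~\ref{sec:canonical} constructs the canonical forms. The separating semigroups are built in Section~\ref{sec:test}, and the main results are deduced in Section~\ref{sec:main}.

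\section{Preliminaries}\label{sec:prelim}

General references are~\cite{Almeida} for finite semigroups and~\cite{Lothaire} for words.

\subsection{Words}

Let $A$ be a finite, totally ordered alphabet, and let $\epsilon$ be the empty word. A non-empty word is \emph{primitive} if it is not a proper power. Every non-empty word is a power of exactly one primitive word, two commuting words are powers of a common word, and the conjugates of a primitive word are primitive. The lexicographically least conjugate of a primitive word is a \emph{Lyndon word}. For $w\in A^+$ we write $w^\infty=www\cdots$ and $\linf w=\cdots www$.

\begin{lemma}\label{lem:words}
Let $x,y$ be Lyndon words and let $u,v\in A^*$ with $|u|\le|v|$. If $ux^\infty=vy^\infty$, then $x=y$ and $v\in ux^*$. If $\linf xu=\linf yv$, then $x=y$ and $v\in x^*u$.
\end{lemma}

\begin{proof}
In the first case $v=ux^ir$, where $x=rs$ and $s\ne\epsilon$. Then $y^\infty=(sr)^\infty$, so the primitive words $y$ and $sr$ have a common power and are equal. Conjugate Lyndon words coincide, whence $y=x$ and $rs=sr$. As $x$ is primitive, $r=\epsilon$. The second case is symmetric.
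\end{proof}

\subsection{$\kb$-terms and $\kb$-identities}

For an element $s$ of a finite semigroup and $q\in\Z$, let $s^\omega$ be the idempotent power of $s$, and let $s^{\omega+q}$ be the $q$-th power of $s^\omega s$ in the maximal subgroup containing $s^\omega$. As in~\cite{CNT2}, we use the signature $\kb$ formed by the product and all the $(\omega+q)$-powers. A \emph{term} is an expression built from letters with these operations, the product being associative. Its \emph{rank} is the depth to which $(\omega+q)$-powers are nested in it, so the terms of rank $0$ are the words. A \emph{$\kappa$-term} is a term whose only exponent is $\omega-1$.

The set $\Sigma$ of~\cite{CNT2} consists of the following identities, for $i,j\in\Z$ and $m\ge1$:
\begin{align}
(s^{\omega+i})^{\omega+j}&=s^{\omega+ij},\label{S1}\\
(s^m)^{\omega+i}&=s^{\omega+mi},\label{S2}\\
s^{\omega+i}s^{\omega+j}&=s^{\omega+i+j},\label{S3}\\
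s^{\omega+i}s^m&=s^{\omega+i+m}=s^ms^{\omega+i},\label{S4}\\
(st)^{\omega+i}s&=s(ts)^{\omega+i},\label{S5}\\
(s^\omega ts^\omega)^\omega&=s^\omega.\label{S6}
\end{align}
The first five hold in every finite semigroup. The last one holds in $\LG$ because a group has only one idempotent. We write $\alpha\equiv\beta$ when $\alpha=\beta$ is derivable from $\Sigma$. Thus $\alpha\equiv\beta$ implies $\LG\models\alpha=\beta$.

Identities~\eqref{S3} and~\eqref{S4} will often be used tacitly. They express every $(\omega+q)$-power by a $\kappa$-term, so results on $\kb$ translate at once into results on $\kappa$. From~\eqref{S4} and~\eqref{S5} we also get
\begin{equation}\label{eq:rotate}
(\sigma\tau)^{\omega+q}\equiv\sigma(\tau\sigma)^{\omega+q-1}\tau ,
\end{equation}
which remains valid if $\sigma$ is empty.

\section{Paths as $\kb$-terms over $\LG$}\label{sec:paths}

\subsection{The graph $\Gamma$}

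The vertices of the directed graph $\Gamma$ are the Lyndon words. There are two kinds of edges:
\begin{itemize}
\item for each vertex $x$, an edge $\oo_x$ from $x$ to $x$, called the \emph{loop} at $x$;
\item for vertices $x,y$ (possibly equal) and each $u\in A^*$ such that $x$ is not a prefix of $uy^\infty$ and $y$ is not a suffix of $u$, an edge $(x,u,y)$ from $x$ to $y$, called a \emph{bridge}.
\end{itemize}
Each edge $\ee$ has a formal inverse $\ee^{-1}$, running in the opposite direction. A \emph{path} is a sequence of consecutive edges and inverse edges, and there is an empty path at each vertex. Inverses of paths and integer powers of closed paths are defined as usual. A path is \emph{reduced} if it has no factor $\ee\ee^{-1}$ or $\ee^{-1}\ee$.

To a loop $\oo_x$, a bridge $\cc=(x,u,y)$ and their inverses we attach the terms
\[
[\oo_x^{\pm1}]=x^{\omega\pm1},\qquad [\cc]=x^\omega uy^\omega,\qquad
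[\cc^{-1}]=y^\omega(x^\omega uy^\omega)^{\omega-1}x^\omega .
\]
A path $\pp=\ee_1\cdots\ee_m$ starting at $x$ is read as the term $[\pp]=x^\omega[\ee_1]\cdots[\ee_m]$, which has rank $1$ or $2$. If $\pp$ goes from $x$ to $y$ and $\pp'$ starts at $y$, then~\eqref{S3} gives
\begin{equation}\label{eq:functor}
[\pp]\equiv x^\omega[\pp]\equiv[\pp]y^\omega,\qquad [\pp\pp']\equiv[\pp][\pp'].
\end{equation}

\subsection{Computing with paths}

\begin{lemma}\label{lem:groupoid}
\begin{enumerate}
\item[(a)] If $\ee$ is an edge from $x$ to $y$, then $[\ee][\ee^{-1}]\equiv x^\omega$ and $[\ee^{-1}][\ee]\equiv y^\omega$. Hence reducing a path $\pp$ does not change the $\equiv$-class of $[\pp]$.
\item[(b)] If $\pp$ is a closed path, then $[\pp]^{\omega+q}\equiv[\pp^q]$ for every $q\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For loops this is~\eqref{S3}. For a bridge put $\pi=[\ee]$, so that $\pi\equiv x^\omega\pi\equiv\pi y^\omega$. By~\eqref{S5} and~\eqref{S6},
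\[
[\ee][\ee^{-1}]\equiv\pi^\omega x^\omega\equiv(x^\omega\pi)^\omega x^\omega\equiv x^\omega(\pi x^\omega)^\omega
\equiv x^\omega(x^\omega\pi x^\omega)^\omega\equiv x^\omega .
\]
The other relation is symmetric.

(b) Let $\pp$ be closed at $x$. Then $[\pp]^\omega\equiv(x^\omega[\pp]x^\omega)^\omega\equiv x^\omega$, which settles the case $q\ge0$. For $m>0$, part~(a) gives $[\pp]^\omega\equiv x^\omega\equiv[\pp]^m[\pp^{-m}]$, and so
\[
[\pp]^{\omega-m}\equiv[\pp]^{\omega-m}[\pp]^m[\pp^{-m}]\equiv x^\omega[\pp^{-m}]\equiv[\pp^{-m}].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:link}
Given vertices $x,y$ and $w\in A^*$, one can compute a path $\rr(x,w,y)$ from $x$ to $y$, containing no inverse bridge, such that $x^\omega wy^\omega\equiv[\rr(x,w,y)]$.
\end{lemma}

\begin{proof}
If $x=y$ and $w=x^i$, take $\oo_x^i$. Otherwise $wy^\infty\ne x^\infty$ by Lemma~\ref{lem:words}, so there is a largest $i\geq 0$ such that $x^i$ is a prefix of $wy^\infty$. The rest of $wy^\infty$ has the form $uy^\infty$, and we may choose $u$ not ending in $y$. Then $\cc=(x,u,y)$ is a bridge. Since $wy^\infty=x^iuy^\infty$, Lemma~\ref{lem:words} shows that one of the words $w$ and $x^iu$ is the other followed by a power of $y$. Hence, with $j=(|w|-|x^iu|)/|y|\in\Z$,
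\[
x^\omega wy^\omega\equiv x^{\omega+i}uy^{\omega+j}\equiv[\oo_x^i\,\cc\,\oo_y^j].\qedhere
\]
\end{proof}

\section{Canonical forms}\label{sec:canonical}

A \emph{canonical form} is either a non-empty word or a term $u[\pp]v$, where $u,v\in A^*$ and $\pp$ is a reduced path, say from $x$ to $y$, such that $x$ is not a suffix of $u$ and $y$ is not a prefix of $v$.

\begin{proposition}\label{prop:existence}
From any term $\alpha$ one can compute a canonical form $\alpha'$ with $\alpha\equiv\alpha'$. The rank of $\alpha'$ is at most $2$ and at most the rank of $\alpha$.
\end{proposition}

\begin{proof}
Any term $u[\pp]v$, with $\pp$ an arbitrary path from $x$ to $y$, can be made canonical. Indeed, write $u=u_0x^i$ and $v=y^jv_0$ with $i,j$ maximal. Then $u[\pp]v\equiv u_0[\oo_x^i\pp\,\oo_y^j]v_0$, and we may reduce this path by Lemma~\ref{lem:groupoid}(a).

We now use induction on the structure of $\alpha$. Letters are canonical forms, so it suffices to bring products and powers of canonical forms to the shape $w$ or $u[\pp]v$. This is immediate for a product in which one factor is a word. Three cases remain, in which $\pp$ goes from $x$ to $y$ and $\pp'$ starts at $x'$.

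\emph{Power of a word.} Write $w=(rs)^m$ with $s\neq\epsilon$ and $z=sr$ a Lyndon word. By~\eqref{S2} and~\eqref{eq:rotate},
\begin{equation}\label{eq:rule1}
w^{\omega+q}\equiv rz^{\omega+mq-1}s\equiv r\,[\oo_z^{mq-1}]\,s .
\end{equation}

\emph{Product.} With $\rr=\rr(y,vu',x')$, formula~\eqref{eq:functor} and Lemma~\ref{lem:link} give
\begin{equation}\label{eq:rule2}
u[\pp]v\cdot u'[\pp']v'\equiv u\,[\pp\rr\pp']\,v' .
\end{equation}

\emph{Power of $u[\pp]v$.} Put $\sigma=u[\pp]$, $\tau=y^\omega v$ and $\rr=\rr(y,vu,x)$. Then $\sigma\tau\equiv u[\pp]v$ and $\tau\sigma\equiv[\rr\pp]$, and $\rr\pp$ is closed at $y$. By~\eqref{eq:rotate} and Lemma~\ref{lem:groupoid}(b),
\begin{equation}\label{eq:rule3}
(u[\pp]v)^{\omega+q}\equiv u\,[\pp(\rr\pp)^{q-1}]\,v .
\end{equation}

Finally, a word is left unchanged, and inverse bridges, the only source of rank $2$, arise only from~\eqref{eq:rule3}. That rule is not used when $\alpha$ has rank $1$.
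\end{proof}

\begin{example}
Let $\alpha=\bigl((a^\omega b)^{\omega-1}a^{\omega+1}\bigr)^{\omega-1}$, of rank $3$, and let $\cc=(a,b,a)$. Rule~\eqref{eq:rule3} gives $(a^\omega b)^{\omega-1}\equiv[\cc^{-2}]b$. Multiplying by $a^{\omega+1}\equiv[\oo_a]$ yields $[\cc^{-2}\cc\,\oo_a]\equiv[\cc^{-1}\oo_a]$. One more use of~\eqref{eq:rule3} gives $\alpha\equiv[\oo_a^{-1}\cc]\equiv a^{\omega-1}ba^\omega$.
\end{example}

\section{Separating reduced paths with finite local groups}\label{sec:test}

\subsection{Edges as bi-infinite words}

To each edge $\ee$ we associate a bi-infinite word $z_\ee:\Z\to A$, namely
\[
z_{\oo_x}=\linf x\cdot x^\infty,\qquad z_{(x,u,y)}=\linf x\cdot uy^\infty ,
\]
where the dot lies between positions $0$ and $1$.

\begin{lemma}\label{lem:rigid}
Let $\cc$ be a bridge, $\ee$ an edge and $i\in\Z$. If $z_\ee(i+j)=z_\cc(j)$ for all $j\in\Z$, then $\ee=\cc$ and $i=0$. In particular, $z_\cc$ is not periodic.
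\end{lemma}

\begin{proof}
Suppose first that $\ee=(x,u,y)$ is a bridge, and let $\cc=(x',u',y')$. Exchanging $\ee$ and $\cc$ if necessary, we may assume $i\ge0$. Let $w$ be the prefix of length $i$ of $uy^\infty$. The positions $j\le0$ give $\linf xw=\linf{x'}$, so $x=x'$ and $w\in x^*$ by Lemma~\ref{lem:words}. As $x$ is not a prefix of $uy^\infty$, we get $i=0$. The positions $j\geq1$ now give $uy^\infty=u'y'^\infty$. By the same lemma $y=y'$, and $u=u'$ since neither word ends in $y$.

Taking $\ee=\cc$, we see that $z_\cc$ is not periodic. So $\ee$ cannot be a loop.
\end{proof}

For an integer $n\ge1$, let $W_\ee(i)$ be the factor of $z_\ee$ of length $2n$ that ends at position $i$. For $w\in A^+$, let $W_w$ be the suffix of length $2n$ of $\linf w$. Note that $W_\ee(0)=W_x$ if $\ee$ starts at $x$.

\begin{lemma}\label{lem:markers}
Let $E$ be a finite set of edges. The following hold for all large $n$.
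\begin{enumerate}
\item[(a)] The words $W_{\oo_x}(i)$, for $\oo_x\in E$ and $1\le i\le|x|$, are pairwise distinct.
\item[(b)] If $\cc\in E$ is a bridge, $\ee\in E$ and $W_\ee(n+i)=W_\cc(n)$, then $\ee=\cc$ and $i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These are the suffixes of length $2n$ of the finitely many words $\linf xr$, with $\oo_x\in E$ and $r$ a non-empty prefix of $x$. The latter are pairwise distinct by Lemma~\ref{lem:words}.

(b) As $E$ is finite, we may fix $\cc$ and $\ee$. The hypothesis says that
\begin{equation}\label{eq:agree}
z_\ee(i+j)=z_\cc(j)\quad\text{for }-n<j\le n .
\end{equation}
Let $\ee$ go from $x$ to $y$, and put $m=|x||y|$. Since $z_\cc$ is not periodic, $z_\cc(j_0)\ne z_\cc(j_0+m)$ for some $j_0$. On the other hand, the set $I$ of integers $i$ with $z_\ee(i+j_0)\ne z_\ee(i+j_0+m)$ is finite. Once $n>|j_0|+m$, condition~\eqref{eq:agree} forces $i\in I$. By Lemma~\ref{lem:rigid}, each $i\in I$ with $(\ee,i)\ne(\cc,0)$ violates~\eqref{eq:agree} for all large $n$.
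\end{proof}

\subsection{The test semigroups}

Let $H$ be a finite group and $f:A^{2n}\to H$ a function. Let each letter $a$ act on the right of $Q=H\times A^{2n}$ by
\[
(g,W)\cdot a=(gf(W'),W'),\qquad\text{where $W'$ is $Wa$ without its first letter.}
\]
Let $T$ be the finite semigroup generated by these transformations. Each $t\in T$ acts in the form $(g,W)\mapsto(gh,W')$, with $h$ and $W'$ depending only on $t$ and $W$. Terms act on $Q$ through their values in $T$. Put $N=2n|H|$.

\begin{lemma}\label{lem:local}
For $w\in A^+$, the term $w^\omega$ acts as the word $w^N$; it maps $Q$ into $H\times\{W_w\}$ and fixes that set pointwise. For each idempotent $e\in T$, the monoid $eTe$ is isomorphic to a subgroup of $H$. In particular, $T\in\LG$.
\end{lemma}

\begin{proof}
As $N\ge2n$, the word $w^N$ maps $Q$ into $H\times\{W_w\}$. On this set $w$ acts as a right translation by an element of $H$, so $w^N$ acts as the identity. Thus $w^N$ acts idempotently, which proves the first assertion.

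An idempotent $e\in T$ is the action of some word $w$, hence also of $w^N$, so its image is $H\times\{W_w\}$. An element of $eTe$ is determined by its restriction to this image, and that restriction is a right translation. Therefore $eTe$ embeds in the finite group $H$.
\end{proof}

\begin{proposition}\label{prop:separate}
Let $\pp\neq\pp'$ be reduced paths from $x$ to $y$, and let $u,v\in A^*$. Then some finite local group fails the identity $u[\pp]v=u[\pp']v$.
\end{proposition}

\begin{proof}
Let $E$ be the set of edges that occur, possibly inverted, in $\pp$ or $\pp'$. The two paths are distinct elements of the free group on $E$. By residual finiteness, there is a homomorphism $\eta$ from that group to a finite group $H$ with $\eta(\pp)\ne\eta(\pp')$. Choose $n$ as in Lemma~\ref{lem:markers}.

Put $m_\ee=|s|$ if $\ee$ is a loop $\oo_s$, and $m_\ee=|wt^N|$ if $\ee$ is a bridge $(s,w,t)$. For $f:A^{2n}\to H$ and $\ee\in E$, define
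\[
\lambda(\ee)=f(W_\ee(1))\,f(W_\ee(2))\cdots f(W_\ee(m_\ee)).
\]
We choose $f$ so that $\lambda=\eta$ on $E$. First let $f(W_s)=\eta(\oo_s)$ for each loop $\oo_s\in E$, and let $f$ be $1$ elsewhere. Since $W_s=W_{\oo_s}(|s|)$, Lemma~\ref{lem:markers}(a) shows that $f$ is well defined and that $\lambda=\eta$ on the loops of $E$. Next take the bridges $\cc\in E$ one at a time. By Lemma~\ref{lem:markers}(b), and because $1\le n\le m_\cc$, the word $W_\cc(n)$ appears exactly once in the product $\lambda(\cc)$ and in no other product $\lambda(\ee)$. So we can redefine $f$ at this word to obtain $\lambda(\cc)=\eta(\cc)$, without affecting the other edges.

Let $T$ be the semigroup determined by $f$, and let $\ee\in E$ go from $s$ to $t$. By Lemma~\ref{lem:local}, the term $[\ee]$ acts on $(g,W_s)$ as the word $z_\ee(1)\cdots z_\ee(m_\ee)$ does. Hence
\[
(g,W_s)\cdot[\ee]=(g\lambda(\ee),W_t)=(g\eta(\ee),W_t)\qquad(g\in H).
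\]
Since $T$ satisfies $\Sigma$, Lemma~\ref{lem:groupoid}(a) shows that $[\ee^{-1}]$ sends $(g\eta(\ee),W_t)$ back to $(g,W_s)$. It follows that $(g,W_x)\cdot[\pp]=(g\eta(\pp),W_y)$, and likewise for $\pp'$.

Now take any state of $Q$, and let $(g,W_x)$ be its image under $ux^\omega$. Its images under $u[\pp]v$ and $u[\pp']v$ have first coordinates $g\eta(\pp)h$ and $g\eta(\pp')h$, where $h$ depends only on $W_y$ and $v$. These are different.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:unique}
Two canonical forms that are equal over $\LG$ are the same term.
\end{theorem}

\begin{proof}
For $k\ge1$, consider the semigroup of non-empty words of length at most $k$, in which a product is truncated to its first $k$ letters. Its idempotents are left zeros, so it belongs to $\LG$. In it a word of length less than $k$ is its own value, while $u[\pp]v$, with $\pp$ starting at $x$, evaluates to the prefix of length $k$ of $ux^\infty$. Taking $k$ large, we see that a word is equal over $\LG$ to no other canonical form.

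Suppose then that $\LG\models u[\pp]v=u'[\pp']v'$, where $\pp$ goes from $x$ to $y$ and $\pp'$ from $x'$ to $y'$. The same semigroups give $ux^\infty=u'x'^\infty$. By Lemma~\ref{lem:words}, $x=x'$, and $u=u'$ since neither word ends in $x$. Truncating to the last $k$ letters gives, in the same way, $y=y'$ and $v=v'$. Finally, $\pp=\pp'$ by Proposition~\ref{prop:separate}.
\end{proof}

\begin{theorem}\label{thm:decidable}
The $\kb$-word problem for $\LG$ is decidable. The $\kappa$-word problem for $\LG$ is decidable in polynomial time.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:existence} and Theorem~\ref{thm:unique}, $\LG\models\alpha=\beta$ holds exactly when the computable terms $\alpha'$ and $\beta'$ coincide.

For the time bound, let $\alpha$ be a $\kappa$-term with $\ell$ symbols. By induction, in the canonical form $u[\pp]v$ computed for a subterm, the words $u,v$ and the two ends of $\pp$ are no longer than that subterm. So Lemma~\ref{lem:link} is applied only to words of length $O(\ell)$. In its proof, the distinct words $x^\infty$ and $wy^\infty$ both have period $|x||y|$ after position $|w|$, so $i|x|<|w|+|x||y|$. Also $|u|\le\max\{|w|,|y|\}$ there. Hence each path $\rr$ has $O(\ell^2)$ edges, each described by $O(\ell)$ letters. For $q=-1$ the path in~\eqref{eq:rule3} cancels to $\rr^{-1}\pp^{-1}\rr^{-1}$, in which $\pp$ occurs only once. Each of the at most $\ell$ steps thus adds $O(\ell^2)$ edges to those of its operands. All paths therefore have polynomial size, and each step takes polynomial time.
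\end{proof}

\begin{theorem}\label{thm:basis}
For all terms $\alpha$ and $\beta$, we have $\LG\models\alpha=\beta$ if and only if $\alpha\equiv\beta$. That is, $\Sigma$ is a basis for the variety of $\kb$-semigroups generated by $\LG$.
\end{theorem}

\begin{proof}
We know that $\LG$ satisfies $\Sigma$. If $\LG\models\alpha=\beta$, then also $\LG\models\alpha'=\beta'$, and Theorem~\ref{thm:unique} gives $\alpha\equiv\alpha'=\beta'\equiv\beta$.
\end{proof}

The proof needs few groups. For a pseudovariety of groups $\mathbf H$, let $\mathbf{LH}$ be the class of finite semigroups $S$ with $eSe\in\mathbf H$ for every idempotent $e\in S$.

\begin{corollary}
If free groups are residually in $\mathbf H$, then $\mathbf{LH}$ and $\LG$ satisfy the same $\kb$-identities.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:separate} we may take $H\in\mathbf H$, and then $T\in\mathbf{LH}$ by Lemma~\ref{lem:local}. The semigroups of truncated words also lie in $\mathbf{LH}$. So $\mathbf{LH}$, which is contained in $\LG$, already separates distinct canonical forms.
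\end{proof}

This applies to the finite $p$-groups for any prime $p$, since free groups are residually finite $p$-groups~\cite[Section~6.1]{Robinson}.

\end{document}
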